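\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\def\epsilon{\varepsilon}
\def\xmin{x_{\rm min}}\def\xmax{x_{\rm max}}
\def\vmin{v_{\rm min}}\def\gmin{\gamma_{\rm min}}
\def\E{\mathbb{E}}\def\P{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{The velocity of a microscopic traveling wave,\\
from rare mutations to the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A front made of $N$ particles is slower than the solution of its mean-field
equation, and the cutoff argument of Brunet and Derrida predicts a difference
of order $\ln^{-2}N$. We consider their two-parent model, in which a mutation
occurs with probability $p$, and determine its velocity for large $N$ when $p$
depends on $N$ in an arbitrary way in the range $0<p\le1/2$. We prove that the
cutoff formula is the limit for wide fronts of a more general law, whose scaling
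function is given by the first zero of an explicit piecewise polynomial. This
law breaks down at $p\approx N^{-1}$ and at $1-2p\approx N^{-1/3}$, and we
obtain the velocity beyond these two points as well. At $p=1/2$ the correction
is asymptotic to $\pi^{-3/2}N^{-1/2}$.
\end{abstract}

\section{The traveling wave equation}
\label{sec:wave}

Equations of the Fisher or Kolmogorov-Petrovsky-Piscounov type
\cite{Fisher,KPP} describe the invasion of an unstable state by a stable one. A
lattice example is
\begin{equation}
c(x,t+1)=1-\bigl[1-p\,c(x-1,t)-(1-p)\,c(x,t)\bigr]^2 .
\label{eqn:mf}
\end{equation}
A front with a tail $e^{-\gamma x}$ has velocity
$v(\gamma)=\gamma^{-1}\ln[2(1-p+pe^\gamma)]$. For $0<p<1/2$ this function has a
minimum $\vmin$ at a finite $\gmin$, and a step initial condition selects
$\vmin$.

Brunet and Derrida \cite{BD97,BD99} simulated a system of $N$ particles whose
mean-field limit is~(\ref{eqn:mf}). They compared its velocity $v_N$ with the
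result of a cutoff at $c=1/N$,
\begin{equation}
\vmin-v_N\simeq{\pi^2\gmin^2v''(\gmin)\over2\ln^2N},
\label{eqn:BD}
\end{equation}
and left open whether~(\ref{eqn:BD}) is exact for the particles. The analogous
formula has since been proved for the branching random walk in which the $N$
rightmost particles are kept, by B\'erard and Gou\'er\'e \cite{BG}, who
used~\cite{Pemantle,GHS}. Mueller, Mytnik and Quastel \cite{MMQ} proved it for
the Fisher equation with a weak noise, with an error $O(\ln\ln N/\ln^3N)$. This
is the order of the next term predicted in \cite{BDMM}; see also
\cite{Maillard}.

In these theorems the law of the steps is fixed as $N\to\infty$. Now the front
covers about $\ln N/\gmin$ lattice sites, and $\gmin$ diverges both as $p\to0$
and as $p\to1/2$, so that~(\ref{eqn:BD}) cannot be expected to hold uniformly.
Indeed, for the branching random walk at $p=1/2$, the correction is of order
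$1/N$ \cite{Berard,BG}. Other situations have been studied in other models:
mutation rates which are powers of the population size \cite{DM}, a maximum
taken over the whole population \cite{Cortines}, and the crossover from pulled
to pushed fronts with a cutoff \cite{Derrida}. Our purpose is to find what
replaces~(\ref{eqn:BD}) for the particles of \cite{BD99} over the whole range
of~$p$.

From now on we write
\[
\gamma=\gmin,\qquad q=\vmin,\qquad \sigma^2=q(1-q),\qquad \epsilon=1-2p .
\]
The letters $c$ and $C$ denote positive constants independent of $N$ and $p$,
and $a\sim b$ means $a/b\to1$. The condition $v'(\gamma)=0$ gives
\begin{equation}
q={pe^\gamma\over1-p+pe^\gamma},\qquad e^{\gamma q}=2(1-p+pe^\gamma),\qquad
v''(\gamma)={\sigma^2\over\gamma}.
\label{eqn:q}
\end{equation}
Hence $\gamma q\ge\ln2$, $1-q\ge e^{-\gamma}/2$ and
$\gamma(1-q)=\ln[q/(1-\epsilon)]$. It follows that
\begin{equation}
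\gamma\ge\ln2,\qquad \sigma^2\ge e^{-\gamma}/4,\qquad \epsilon\ge
c\,e^{-\gamma}.
\label{eqn:crude}
\end{equation}
The same relations show that $\gamma$ is bounded except at the two ends of the
range, where
\begin{equation}
\begin{array}{lll}
\gamma\sim\ln(1/p),& q\sim\sigma^2\sim(\ln2)/\gamma&\text{as }p\to0,\\[1mm]
\gamma\sim\ln(1/\epsilon),\quad& 1-q\sim\sigma^2\sim\epsilon/\gamma\quad&
\text{as }p\to1/2 .
\end{array}
\label{eqn:ends}
\end{equation}

\section{The microscopic model}
\label{sec:model}

Each generation has $N$ individuals, with $x_i(0)=0$ and
\begin{equation}
x_i(t+1)=\max\bigl[x_{m_i}(t)+\alpha_i,\;x_{f_i}(t)+\alpha'_i\bigr].
\label{eqn:model}
\end{equation}
The parents $m_i$ and $f_i$ are uniform on $\{1,\dots,N\}$. The steps
$\alpha_i$ and $\alpha_i'$ equal $1$ (a mutation) with probability $p\le1/2$
and $0$ otherwise. All these choices are independent, and are renewed at each
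generation.

We join each individual to its two parents by edges which carry the
corresponding steps. Then $x_i(t)$ is the largest total weight of a path going
back from $(i,t)$ to generation~$0$. Such a path is specified by a word in the
letters $m$ and $f$, and the steps along a given word are independent.

The dynamics is monotone and commutes with translations. The largest position
$\xmax(t)$ is therefore subadditive and the smallest one $\xmin(t)$ is
superadditive. By Kingman's theorem each has an almost sure velocity. The two
velocities have the same value $v_N$, because for large $N$
\begin{equation}
\E[\xmax(t)-\xmin(t)]\le N^3 .
\label{eqn:width}
\end{equation}
To see this, note that within $K=\lceil N\ln2N\rceil$ generations all the
maternal lines merge with probability at least $1-N(1-1/N)^K\ge1/2$. By
symmetry, a rightmost individual at time $t'$ is thus an ancestor of everybody
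at time $t'+K$ with conditional probability at least $1/(2N)$. When this
happens, $\xmax(t)-\xmin(t)\le t-t'$ for $t\ge t'+K$. Looking at successive
blocks of length $K$ before time $t$ gives~(\ref{eqn:width}). Consequently, for
every $t$,
\begin{equation}
\E\,\xmax(t)-N^3\le v_N\,t\le\E\,\xmax(t).
\label{eqn:sandwich}
\end{equation}
Summing over words gives $\E\,e^{\gamma\xmax(t)}\le Ne^{\gamma qt}$, so
$v_N\le q$.

We call \emph{run} a path whose steps all equal $1$. Let $u_s$ be the
probability that a run of length $s$ goes backward in time from a given
individual, and $u_s'$ the probability that one goes forward. Then
\begin{equation}
u_s\le{6\over s+6},\qquad u'_s\le{6\over s+6},\qquad
u_{s+1}\le(1-\epsilon)u_s .
\label{eqn:runs}
\end{equation}
Indeed $u_t=\E A_t$, where $A_t$ is the fraction of the population at position
$t$ at time $t$. This fraction is a Markov chain:
\begin{equation}
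NA_{t+1}\text{ is binomial}\bigl(N,\Phi(A_t)\bigr),\qquad
\Phi(A)=1-(1-pA)^2=(1-\epsilon)A-p^2A^2 .
\label{eqn:chain}
\end{equation}
As $\Phi(A)\le A-A^2/4$, Jensen's inequality gives $u_{s+1}\le u_s-u_s^2/4$.
For $u'_s$, let $y$ be the fraction of the next generation from which a forward
run of length $s$ starts. Bonferroni's inequality gives
\[
u'_{s+1}\le\E\Bigl[1-\bigl(1-\tfrac1{2N}\bigr)^{2Ny}\Bigr]
\le\E\bigl[y-y^2/6\bigr]\le u'_s-u_s'^2/6 .
\]
So $1/u_s$ and $1/u'_s$ increase by at least $1/6$ at each step, which
proves~(\ref{eqn:runs}).

\section{The velocity for all $p$}
\label{sec:results}

The relevant parameters turn out to be
\begin{equation}
L=\ln(N\epsilon^2),\qquad W={L\over\gamma}.
\end{equation}
One can think of $W$ as the width of the front in lattice units. For $a>0$ let
\begin{equation}
G_a(y)=\sum_{0\le j\le y}{(-a)^j(y-j)^j\over j!}.
\label{eqn:G}
\end{equation}
For $w>1$, let $a(w)$ be the smallest positive $a$ such that $G_a(w)=0$, and set
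\begin{equation}
\Lambda(w)=1+\ln a(w).
\end{equation}
We will see that $\Lambda$ is well defined, continuous, decreasing and
positive, with
\begin{equation}
\Lambda(w)=1-\ln(w-1)\quad\text{for }1<w\le2,\qquad
\Lambda(w)\sim{\pi^2\over2w^2}\quad\text{as }w\to\infty .
\label{eqn:Lambda}
\end{equation}

\begin{theorem}\label{thm:main}
Let $\delta>0$. As $N\to\infty$, uniformly over all $p\in(0,1/2)$ such that
$W\ge1+\delta$,
\begin{equation}
\vmin-v_N=\bigl(1+o(1)\bigr)\,v''(\gamma)\,\Lambda(W).
\label{eqn:main}
\end{equation}
Moreover, when $N$ and $W$ exceed absolute constants,
\begin{equation}
\vmin-v_N={\pi^2\gamma^2v''(\gamma)\over2L^2}
\left[1+O\Bigl({\gamma+\ln L\over L}\Bigr)\right],
\label{eqn:wide}
\end{equation}
with an absolute implied constant.
\end{theorem}

For fixed $p$, (\ref{eqn:wide}) proves~(\ref{eqn:BD}) with an error
$O(\ln\ln N/\ln^3N)$. It also shows that~(\ref{eqn:BD}) remains valid as long as
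$\gamma=o(\ln N)$. When $\gamma$ is of order $\ln N$, one has to
use~(\ref{eqn:main}) instead.

The function $\Lambda$ diverges at $W=1$, which corresponds to
$\epsilon=N^{-1/3+o(1)}$ or to $p=N^{-1+o(1)}$. The next two theorems go
through these points. For $\omega\ge0$ define
\begin{equation}
\mathcal T(\omega)=2\int_0^1{\rm d}u\int_0^\infty{\rm d}y\;
e^{-2\omega y(1-u)-y^2(1-u^2)/4},\qquad \mathcal T(0)=\pi^{3/2}.
\label{eqn:T}
\end{equation}

\begin{theorem}\label{thm:crit}
Let $N\to\infty$ and $\epsilon\to0$, with $\epsilon\ge0$. Then
\begin{align}
1-v_N&\sim{\epsilon\over\min[L,\,\ln(1/\epsilon)]}
&&\text{if }\epsilon\sqrt N\to\infty,\label{eqn:near}\\
1-v_N&\sim{1\over\mathcal T(\omega)\sqrt N}
&&\text{if }\epsilon\sqrt N\to\omega<\infty .\label{eqn:window}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:rare}
Let $\xi=0.7968\ldots$ be the positive root of $\xi=1-e^{-2\xi}$. As
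$N\to\infty$ and $p\to0$,
\begin{equation}
{1\over v_N}\sim\log_2{1\over p}+{1\over2\xi Np}.
\label{eqn:rare}
\end{equation}
\end{theorem}

Table~\ref{tab} shows what these formulas give when $p$ or $\epsilon$ is a
power of $N$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ll}
\hline
range of $p$ & leading behavior\\
\hline\hline
$p=N^{-b}$, $b>1$ & $v_N\sim2\xi N^{1-b}$\\
$p=N^{-b}$, $0<b<1$ & $\vmin-v_N\sim(\ln2)\,\Lambda(1/b)\,/\,(b\ln N)^2$\\
$p$ fixed in $(0,1/2)$ & $\vmin-v_N\sim\pi^2\gamma^2v''(\gamma)\,/\,(2\ln^2N)$\\
$\epsilon=N^{-b}$, $0<b<1/3$ & $\vmin-v_N\sim N^{-b}\Lambda(1/b-2)\,/\,(b\ln N)^2$\\
$\epsilon=N^{-b}$, $1/3\le b<1/2$ & $1-v_N\sim N^{-b}/\,[(1-2b)\ln N]$\\
$p=1/2$ & $1-v_N\sim\pi^{-3/2}N^{-1/2}$\\
\hline
\end{tabular}
\caption{The velocity in the different regimes.}
\label{tab}
\end{table}

\section{Two bounds on the velocity}
\label{sec:bounds}

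Fix a trial velocity $v\in(0,1)$ and put $\eta=1-v$. In the frame moving at
velocity $v$, the linearized dynamics acts on test functions by
\[
M\varphi(x)=2\bigl[p\,\varphi(x+\eta)+(1-p)\,\varphi(x-v)\bigr].
\]
We first show that subsolutions and supersolutions of $M\varphi=\varphi$ in a
strip give bounds on $v_N$. The bounds have to be explicit in all the
parameters, because $\eta$ and the growth rate $\mu$ below can be as small as a
power of~$N$.

\begin{lemma}\label{lem:low}
Let $0<\mu\le1$. Let $\varphi$ vanish outside a non-empty set $S\subset[0,N]$,
and suppose that $1\le\varphi\le R$ and $M\varphi\ge(1+\mu)\varphi$ on $S$. If
$N$ exceeds an absolute constant and
\begin{equation}
N\mu^2\ge R\ln^2N,
\label{eqn:condlow}
\end{equation}
then $v_N\ge v-N^{-6}$.
\end{lemma}

\begin{proof}
We mark some individuals and give them labels $y_i\in S$ such that
$x_i(t)\ge y_i+vt-N$. Let $Z_t$ be the sum of $\varphi(y_i)$ over the marked
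individuals. At time $0$ we mark everybody, with any label in $S$.

A new individual follows its mother if she is marked, and otherwise its father
if he is marked. It receives the label $y+\alpha-v$, where $y$ is the label of
this parent and $\alpha$ the corresponding step. It is marked if it has a marked
parent and this label lies in~$S$. At each time, including time $0$, if the sum
exceeds $Z_*=\mu N/4$ we remove marks one at a time until it no longer does.
After such a removal the sum is at least $Z_*-R\ge Z_*/2$.

The marked fraction $\nu$ is at most $\mu/4$, since $\varphi\ge1$ on $S$. Given
generation $t$, the new sum $Z'$ before removal consists of $N$ independent
copies of a variable $U\in[0,R]$, with
\[
N\,\E U=(1-\nu/2)\sum_{j\ \rm marked}M\varphi(y_j)\ge(1+3\mu/4)Z_t .
\]
Take $\theta=\mu/(2R)$. Then $e^{-\theta U}\le1-\theta(1-\mu/4)U$. As
$(1-\mu/4)(1+3\mu/4)\ge1$, the conditional mean of $e^{-\theta Z'}$ is at most
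$e^{-\theta Z_t}$. The removal adds at most $e^{-\theta Z_*/2}$ to this mean.
Therefore
\[
\P(Z_T=0)\le\E\,e^{-\theta Z_T}\le(T+1)\,e^{-N\mu^2/(16R)} .
\]
For $T=N^{10}$ this is less than $N^{-10}$. So $\E\,\xmax(T)\ge vT-N-1$,
and~(\ref{eqn:sandwich}) concludes the proof.
\end{proof}

The upper bound starts from Pemantle's remark \cite{Pemantle}, also used in
\cite{BG}, that a fast path contains many points beyond which it stays above a
straight line. A first moment count of these points would miss the factor
$\epsilon^2$ in $L$. We recover it by attaching a run to each end of the path.

\begin{lemma}\label{lem:up}
Let $H\ge1$, $0<\kappa\le1/2$ and $0<\mu<1$. Let $\psi\ge0$ satisfy
$\psi(0)=1$, $\inf_{[0,H]}\psi>0$, $M\psi\le(1-\mu)\psi$ on $[0,H]$, and
$\psi\ge R$ on $[H-\kappa,H+\eta]$. If
\begin{equation}
\kappa^4\mu R>576\,N\eta^3,
\label{eqn:condup}
\end{equation}
then $v_N\le v+\kappa\eta$.
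\end{lemma}

\begin{proof}
Put $s=\lfloor\kappa/(2\eta)\rfloor$. For a backward path with successive steps
$\alpha_1,\alpha_2,\dots$, write $S_n=\sum_{j\le n}(\alpha_j-v)$. Let $\rho_m$
be the probability that some backward path from a given individual has
$S_n\ge0$ for all $n\le m$.

We first bound $\rho_m$. Let $\Sigma_n$ be the sum of $\psi(S_n)$ over the words
of length $n$ for which $S_0,\dots,S_{n-1}\in[0,H]$. Then
$\E\Sigma_{n+1}\le(1-\mu)\E\Sigma_n$ and $\Sigma_0=1$. In particular, the
probability that some path stays in $[0,H]$ for $m$ steps tends to $0$ as
$m\to\infty$.

Suppose now that a path first leaves $[0,H]$ at step $n_0$, and does so through
the top. Then $n_0>H/\eta\ge2s$, and its last $2s$ steps equal $1$. Indeed, if
$s\ge1$ then $v\ge3/4$, and a zero among these steps would give
$S_{n_0}\le H-v+2s\eta<H$. So for each of the $s+1$ values
$n=n_0-2s,\dots,n_0-s$, we have $S_n\in[H-\kappa,H+\eta]$, and a backward run of
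length $s$ starts from the $n$th point. The existence of such a run depends only
on earlier generations. The mean number of words with these properties is thus
at most $u_s\sum_n\E\Sigma_n/R\le u_s/(\mu R)$. By Markov's inequality,
\begin{equation}
\lim_{m\to\infty}\rho_m\le{u_s\over(s+1)\mu R}.
\label{eqn:rho}
\end{equation}

Assume that $v_N>v+\kappa\eta$, and take a backward path of length $T$ and of
weight $\xmax(T)$. Call $n<T$ \emph{good} if $S_j\ge S_n$ for all $n\le j\le T$.
The sequence $\min_{j\ge n}S_j$ goes from a non-positive value to $S_T$. It
increases only at good $n$, and then by at most $\eta$. So there are at least
$S_T/\eta$ good values, and by~(\ref{eqn:sandwich}) their mean number is at
least $\kappa T$. Also by~(\ref{eqn:sandwich}), the mean number of zero steps
on the path is at most $\eta T$.

Keep only the good $n\in[s,T-m]$ for which
$\alpha_{n-s+1}=\dots=\alpha_n=1$. Each zero step eliminates at most $s$ values,
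so the mean number kept is at least
\[
\kappa T-s\eta T-s-m\ge\kappa T/2-s-m .
\]
Each value kept gives an individual which has both a forward run of length $s$
and a backward path as in the definition of $\rho_m$. These two properties
involve disjoint sets of generations, so the mean number is also at most
$TNu'_s\rho_m$. Let $T\to\infty$ and then $m\to\infty$. With~(\ref{eqn:runs}),
(\ref{eqn:rho}) and $s+1\ge\kappa/(2\eta)$, we get
\[
{\kappa\over2}\le{36N\over(s+1)^3\mu R}\le{288N\eta^3\over\kappa^3\mu R},
\]
which contradicts~(\ref{eqn:condup}).
\end{proof}

We will use these lemmas when $W\ge1$. Then $\gamma\le L\le\ln N\le3L+C$
by~(\ref{eqn:crude}). We always take $\kappa=L^{-3}$ and
\begin{equation}
v=q-{\sigma^2\lambda\over\gamma}
\label{eqn:trial}
\end{equation}
with $\lambda$ bounded. Since $\gamma q\ge\ln2$, we have
$\eta\le C(1-q)\le C\sigma^2\gamma$. The errors $\kappa\eta$ and $N^{-6}$ in the
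two lemmas are then both $O(1/L)$ times $\sigma^2/(\gamma W^2)$. Finally,
by~(\ref{eqn:q}),
\begin{equation}
M\bigl(e^{\gamma x}f\bigr)=e^{\gamma x}e^{\sigma^2\lambda}Pf,\qquad
Pf(x)=q\,f(x+\eta)+(1-q)\,f(x-v).
\label{eqn:tilt}
\end{equation}

\section{Wide fronts}
\label{sec:wide}

To prove~(\ref{eqn:wide}) we use the damped sine of \cite{BD97} as a test
function. The constants in this section are absolute.

If $\alpha$ equals $1$ with probability $q$ and $0$ otherwise, then for small
complex $z$
\[
\chi(z)=\ln\E\,e^{z(\alpha-q)}=\sigma^2\bigl[z^2/2+O(|z|^3)\bigr],
\]
uniformly in $q$, because $|\alpha-q|\le1$. By~(\ref{eqn:tilt}), $M$ multiplies
$e^{(\gamma+z)x}$ by the exponential of
$\sigma^2\lambda+\chi(z)+z\sigma^2\lambda/\gamma$. Take $k$ small,
$0\le\lambda\le k^2$ and $z=b+ik$ with $|b|\le k$. The imaginary part of this
exponent is $\sigma^2k[b+\lambda/\gamma+O(k^2)]$. By continuity it vanishes for
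some $b=O(k^2)$. For this $b$, the function $g(x)=e^{(\gamma+b)x}\sin kx$
satisfies
\[
Mg=\exp\bigl(\sigma^2[\lambda-k^2/2+O(k^3)]\bigr)\,g .
\]
Put $\mu=\sigma^2k^3$ and $D=\pi/k$. For a large enough constant $C_1$, the
factor on the right is at least $1+2\mu$ if $\lambda=k^2/2+C_1k^3$, and at most
$1-\mu$ if $\lambda=k^2/2-C_1k^3$. We will choose
\[
D=D_\pm=W\pm\Bigl(7+{16\ln L\over\gamma}\Bigr).
\]
For large $W$ and $N$ both values lie in $[W/2,2W]$. So $k$ is small,
$k\ge c/L$, and $\mu\ge c\,e^{-\gamma}L^{-3}$.

\medskip\noindent\emph{Upper bound on $v_N$.}
Take $D=D_+$, $\lambda=k^2/2-C_1k^3$ and $H=D-3$. Let $\psi(x)=g(x+1)/g(1)$ on
$[-1,D-1]$ and $\psi=0$ elsewhere. Then $M\psi\le(1-\mu)\psi$ on $[0,H]$. On
$[H-\kappa,H+\eta]$ we have $\sin k(x+1)\ge\sin k$, so we may take
$R=c\,e^{\gamma(D-4)}$. This gives
\[
\kappa^4\mu R\ge c\,L\,e^{L+2\gamma}\ge c\,LN,
\]
and Lemma~\ref{lem:up} applies.

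\medskip\noindent\emph{Lower bound on $v_N$.}
Take $D=D_-$ and $\lambda=k^2/2+C_1k^3$. Let $\varphi=g$ on $S=[d,D-d]$ and
$\varphi=0$ elsewhere, with $d=c_1k^3e^{-3\gamma}$. As $g\le0$ on $[-1,0]$ and
on $[D,D+1]$, replacing $g$ by $\varphi$ can lower $Mg(x)$, for $x\in S$, in
only two cases:
\begin{itemize}
\item $x-v\in(0,d)$, and then $g(x-v)\le C(d/v)\,g(x)$;
\item $x+\eta\in(D-d,D)$, and then $g(x+\eta)\le Ce^\gamma(d/\eta)\,g(x)$.
\end{itemize}
Both $v$ and $\eta$ are at least $\sigma^2/2\ge e^{-\gamma}/8$. The loss is thus
at most $Ce^{2\gamma}d\,g(x)$, which is less than $\mu g(x)$ if $c_1$ is small.
So $M\varphi\ge(1+\mu)\varphi$ on $S$. The ratio of the extreme values of
$\varphi$ on $S$ is $R\le Ce^{\gamma D}/(kd)\le CL^4e^{\gamma(D+3)}$. Hence
\[
{R\ln^2N\over N\mu^2}\le CL^{12}e^{\gamma(D+5)-L}\le CL^{-4},
\]
and Lemma~\ref{lem:low} applies to a multiple of $\varphi$.

\medskip
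In both cases $\lambda=(\pi^2/2W^2)[1+O(1/W+\ln L/L)]$. Together
with~(\ref{eqn:trial}) and $v''(\gamma)=\sigma^2/\gamma$, this
proves~(\ref{eqn:wide}).

\section{Effect of the lattice}
\label{sec:lattice}

When $W$ stays bounded, the sine is no longer a good approximation. The tilted
walk in~(\ref{eqn:tilt}) then drifts slowly in one direction and makes rare unit
jumps in the other. It is close to a compensated Poisson process, with generator
\[
\mathcal Lf(y)=f'(y)+f(y-1)-f(y).
\]
We are going to see that $\Lambda(w)$ is the value of $\lambda$ at which the
solution of $\mathcal Lf+\lambda f=0$, with $f(0)=1$ and $f=0$ on $y<0$, first
vanishes at $y=w$. Bertoin \cite{Bertoin} characterized in a similar way the
decay rate of a one-sided L\'evy process confined to an interval. The few
properties that we need can be obtained directly.

The function~(\ref{eqn:G}) equals $0$ for $y<0$ and $1$ on $[0,1]$, and it
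solves $G_a'(y)=-aG_a(y-1)$ for $y>0$. Let $z(a)\in(1,\infty]$ be its first
positive zero. If $z(a)$ is finite, then $G_a'<0$ there. So $G_a$ changes sign,
the set where $z$ is finite is open, and $z$ is continuous on this set. The
Laplace transform of $G_a$ is $1/(s+ae^{-s})$, which gives
\[
G_a(y)-G_{a'}(y)=(a'-a)\,(G_a*G_{a'})(y-1).
\]
If $a<a'$ and $z(a)<\infty$, the right-hand side is positive at
$y=\min[z(a),z(a')]$, and therefore $z(a')<z(a)$. Also $z(a)=1+1/a$ for $a\ge1$.
Thus $z$ is finite on a half-line $(a_c,\infty)$ with $a_c\ge0$. It diverges at
$a_c$, since a finite limit would be a zero of $G_{a_c}$.

Hence $z$ is a decreasing bijection from $(a_c,\infty)$ onto $(1,\infty)$, and
$a(w)$ is its inverse. This shows that $\Lambda$ is continuous and decreasing,
and gives the first formula in~(\ref{eqn:Lambda}).

For real $\lambda$, put $F(y)=e^{(1-\lambda)y}G_a(y)$ with $a=e^{\lambda-1}$.
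Then $\mathcal LF+\lambda F=0$ for $y>0$. The solution of
$\mathcal Lf+\lambda f=b$ with $f(0)=1$ and $f=0$ on $y<0$ is $F+F*b$. If
$\lambda<\Lambda(w)$, then $F>0$ on $[0,w]$. If $\lambda>\Lambda(w)$, then $F$
changes sign in $(1,w)$.

Consider now a sequence along which $N\to\infty$ and $W\to w\in(1,\infty)$. We
claim that
\begin{equation}
{\gamma\over\sigma^2}(q-v_N)\to\Lambda(w).
\label{eqn:claim}
\end{equation}
In the proof, constants may depend on $w$ and on the test functions. Since
$\gamma\to\infty$, we may assume that $p\to1/2$ or that $p\to0$. In the first
case we use the coordinate $y=x$, and put $h=\eta$ and $r=1-q$. In the second
case we use $y={\rm const}-x$, and put $h=v$ and $r=q$. In both cases
\begin{equation}
Pf(y)=(1-r)f(y+h)+rf(y+h-1),\qquad h\sim r\sim\sigma^2\to0 .
\label{eqn:P}
\end{equation}
By~(\ref{eqn:ends}) we also have, in both cases,
\begin{equation}
N\eta^3/\sigma^2\le C\gamma e^L,\qquad N\sigma^4\ge c\,e^L/\gamma^2 .
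\label{eqn:sizes}
\end{equation}

\medskip\noindent\emph{Upper bound on $v_N$.}
Fix $H>w$ and $\lambda<\Lambda(H)$. Then $F>0$ on $[0,H']$ for some $H'>H$.
Choose $f$ continuous and positive on $[-1,0]$, with $f(0)=1$ and a small
integral. Continue it to $(0,H']$ by solving $\mathcal Lf+\lambda f=-c_0$, with
$c_0>0$ small. On $[0,H']$ we have $f=F+F*b$ with
$b(y)=-c_0-f(y-1)\mathbf 1_{y<1}$. So $f$ is positive and continuously
differentiable there. By~(\ref{eqn:P}), uniformly on $[0,H]$,
\[
e^{\sigma^2\lambda}Pf=f+\sigma^2(\mathcal Lf+\lambda f)+o(\sigma^2)
\le(1-c\sigma^2)f .
\]
Set $f=0$ outside $[-1,H']$. Let $\psi$ be the multiple of $e^{\gamma x}f(y)$
with $\psi(0)=1$, where $y=x$ or $y=H-x$ according to the case. For
$x\in[H-\kappa,H+\eta]$ the point $y$ lies in $[-1,H']$, where $f\ge c$. So we
may take $\mu=c\sigma^2$ and $R=c\,e^{\gamma H}$. As $\gamma H/L\to H/w>1$,
condition~(\ref{eqn:condup}) follows from~(\ref{eqn:sizes}).
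Lemma~\ref{lem:up} shows that the lower limit in~(\ref{eqn:claim}) is at least
$\lambda$. We then let $\lambda\uparrow\Lambda(H)$ and $H\downarrow w$.

\medskip\noindent\emph{Lower bound on $v_N$.}
Fix $\lambda>\Lambda(w)$ and choose $\ell\in(1,w)$ with $F(\ell)<0$. Let
$f(y)=F(y)+c_0\int_0^yF$, with $c_0>0$ so small that $f(\ell)<0$. Then $f=0$ for
$y<0$, $f\ge c$ on $[0,1]$, $f$ is Lipschitz on $[0,\ell+1]$, and
$\mathcal Lf+\lambda f=c_0$ for $y>0$.

The only discontinuity of $f$ is an upward jump at $0$. So
$f(u-1)\le f(y+h-1)+O(h)$ whenever $0\le y\le u\le y+h$ and $y\le\ell$.
Integrating the equation for $f'$ over $[y,y+h]$ gives
\[
f(y+h)-f(y)\ge h\bigl[(1-\lambda)f(y)-f(y+h-1)+c_0\bigr]-O(h^2).
\]
Inserting this in~(\ref{eqn:P}), we find
$e^{\sigma^2\lambda}Pf\ge f+c_0\sigma^2-o(\sigma^2)$, uniformly on $[0,\ell]$.

Let $S=\{y\in[0,\ell]:f(y)>c_0\sigma^2/4\}$ and $\hat f=f\mathbf 1_S$. Since $f$
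is negative near $\ell$, we have $\hat f\ge f-c_0\sigma^2/4$ on
$(-\infty,\ell+h]$ for large $N$. Hence, on $S$,
\[
e^{\sigma^2\lambda}P\hat f\ge\hat f+c_0\sigma^2/2\ge(1+c\sigma^2)\hat f .
\]
Take $\varphi=e^{\gamma x}\hat f(y)$, with $y=x$ or $y=\ell-x$. Then
$\varphi\le Ce^{\gamma\ell}$. On its support, $\varphi$ is bounded below as
follows.
\begin{itemize}
\item If $p\to0$, then $\varphi\ge c\sigma^2\ge c/\gamma$.
\item If $p\to1/2$, then $\varphi\ge c$ for $x\le1$, and
$\varphi\ge c\sigma^2e^\gamma\ge c$ for $x>1$.
\end{itemize}
So $R\le C\gamma e^{\gamma\ell}$ and $\mu=c\sigma^2$. As
$\gamma\ell/L\to\ell/w<1$, condition~(\ref{eqn:condlow}) follows
from~(\ref{eqn:sizes}). Lemma~\ref{lem:low} shows that the upper limit
in~(\ref{eqn:claim}) is at most $\lambda$. This proves~(\ref{eqn:claim}).

\medskip
For $p=N^{-1/w}$ with $w$ large, both~(\ref{eqn:wide}) and~(\ref{eqn:claim})
apply. Comparing them gives $\Lambda(w)=(\pi^2/2w^2)[1+O(1/w)]$. This
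completes~(\ref{eqn:Lambda}), and shows that the decreasing function $\Lambda$
is positive. Finally, any sequence with $W\ge1+\delta$ has a subsequence along
which $W$ has a finite or infinite limit. On this subsequence~(\ref{eqn:main})
holds by~(\ref{eqn:claim}) or by~(\ref{eqn:wide}). Theorem~\ref{thm:main} is
proved.

\section{The critical region}
\label{sec:crit}

Close to $p=1/2$, the front advances by one unit at almost every generation. It
loses a unit each time its leading level becomes empty. Relating a velocity to
such an extinction time is an idea found in \cite{BG,CG,Cortines}. The
chain~(\ref{eqn:chain}) behaves like a nearly critical logistic epidemic, whose
diffusion limit and extinction time are studied in \cite{DSS,DL,BHL}. What has
to be shown here is that the second level is always full enough to take over.

Let $\tau$ be the extinction time of~(\ref{eqn:chain}) started from $A_0=1$. For
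$0<A_*<\beta\le1/2$, with $N\beta$ an integer, let $\tau_*$ be the first time
that the chain started from $\beta$ is below $A_*$. Put $m=\E\min(\tau_*,N)$.

\begin{lemma}\label{lem:renew}
One always has $1-v_N\ge1/\E\tau$. If
\begin{equation}
A_*\ge2\beta(\epsilon+\beta)\quad\text{and}\quad NA_*^2\ge\beta\ln^2N,
\label{eqn:condrenew}
\end{equation}
then $1-v_N\le(1+o(1))/m$ as $N\to\infty$.
\end{lemma}

\begin{proof}
At time $\tau$, raise all the individuals to position $\tau-1$ and start again.
This can only increase the velocity, and the renewal theorem gives the first
bound.

For the second bound we follow a reference level $k_t$, with $k_0=0$. Let $A$
and $B$ be the fractions of the population at positions $\ge k_t$ and
$\ge k_t-1$. The level increases by one at each generation. If $A$ is then below
$A_*$, we lower the level by one unit and begin a new cycle.

Suppose that $A\ge A_*$ and $B\ge\beta$. A given parent and step bring a new
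individual to a position $\ge k_t$ with probability
$pB+(1-p)A\ge p\beta+A_*/2$. So the next value of $NB$, before any lowering, is
binomial with a parameter at least
\[
2(p\beta+A_*/2)-\beta^2\ge\beta+A_*/2 .
\]
By Chernoff's bound, this new $B$ is smaller than $\beta$ with probability at
most $\exp[-NA_*^2/(12\beta)]$. We call this event a failure.

Until the first failure, $A\ge A_*$ and $B\ge\beta$ hold after each step, and
every cycle begins with $A\ge\beta$. Within a cycle, $A$ dominates the
chain~(\ref{eqn:chain}). So the length of a cycle, truncated at $N$, has
conditional mean at least $m$.

Let $T=N^{10}$, and let $J$ be the number of cycles begun before time $T$ and
before the first failure. Their truncated lengths add up to at most $T+N$, so
$m\,\E J\le T+N$. With probability at least $1-N^{-10}$ there is no failure up
to time $T$, and then $\xmax(T)\ge T-J$. By~(\ref{eqn:sandwich}),
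$1-v_N\le(1+N^{-9})/m+N^{-6}$. As $m\le N$, the lemma follows.
\end{proof}

A run of length $t+2s$ passes through an individual which has a backward run of
length $t+s$ and a forward run of length $s$. So by~(\ref{eqn:runs})
\begin{equation}
\P(\tau>t+2s)\le Nu_{t+s}u'_s\le{36N\over s^2}\,e^{-\epsilon t}.
\label{eqn:tail}
\end{equation}

\medskip\noindent\emph{Proof of~(\ref{eqn:near}).}
Here $L\to\infty$. Put $L'=\min[L,\ln(1/\epsilon)]$. With
$s=\lceil1/\epsilon\rceil$, (\ref{eqn:tail}) gives $\E\tau\le(L+C)/\epsilon$.
Moreover $1-v_N\ge1-q\sim\epsilon/\ln(1/\epsilon)$. Hence
$1-v_N\ge(1-o(1))\,\epsilon/L'$.

For the converse, fix $0<\delta<1$ and take $\beta\sim\epsilon/16$ and
$A_*=\frac12\beta e^{-(1-\delta)L'}$. The first condition
in~(\ref{eqn:condrenew}) holds because $A_*\ge\beta\epsilon^{1-\delta}/2$. The
second holds because $2L'\le\ln(N\epsilon)$, so that
$NA_*^2/\beta\ge c(N\epsilon)^\delta\ge N^{\delta/2}$.

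Let $t_0\sim(1-\delta)L'/\epsilon$ be the largest integer such that
$(1-\epsilon)^{-t_0}\le e^{(1-\delta)L'}$. Start the chain from $\beta$, and
stop $Y_t=(1-\epsilon)^{-t}A_t$ when it leaves $[\beta/2,2\beta]$. The drift of
$Y$ is negative, and its total size is at most
$\sum_t\beta^2(1-\epsilon)^{t-1}\le\beta/4$. Up to time $t_0$, the martingale
part of $Y$ has a variance at most
\[
\sum_{t<t_0}{2\beta\over N}(1-\epsilon)^{-t-1}
\le{2\beta\over N\epsilon}\,e^{(1-\delta)L'}\le C\beta^2e^{-\delta L}.
\]
By Doob's inequality, $Y$ stays in $[\beta/2,2\beta]$ up to time $t_0$ with
probability tending to $1$. In that case $\tau_*>t_0$. As $t_0\le N$, we get
$m\ge(1-o(1))t_0$. Lemma~\ref{lem:renew} gives~(\ref{eqn:near}) when
$\delta\to0$.

\medskip\noindent\emph{Proof of~(\ref{eqn:window}).}
Put $Z=\sqrt N A$. For bounded $Z$, one step of the chain changes $Z$ by an
amount with mean $-(\omega Z+Z^2/4+o(1))/\sqrt N$, variance $(Z+o(1))/\sqrt N$
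and fourth moment $O(1/N)$. We apply the standard diffusion approximation for
Markov chains \cite[Chapter 7]{EK}. When its initial value converges, $Z$
converges in law, on the time scale $\sqrt N$, to the unique solution of
\[
{\rm d}Z=-(\omega Z+Z^2/4)\,{\rm d}t+\sqrt Z\,{\rm d}\mathcal B ,
\]
where $\mathcal B$ is a Brownian motion. The bounded increasing function
\[
\Theta(z)=2\int_0^z{\rm d}x\int_x^\infty{{\rm d}y\over y}\,
e^{-2\omega(y-x)-(y^2-x^2)/4}
\]
solves $\frac z2\Theta''-(\omega z+z^2/4)\Theta'=-1$. By It\^o's formula, the
mean time for the diffusion to go from $z$ down to $z'\ge0$ is
$\Theta(z)-\Theta(z')$. The substitution $x=uy$ shows that
$\Theta(\infty)=\mathcal T(\omega)$. At $\omega=0$ this equals
$2\sqrt\pi\int_0^1(1-u^2)^{-1/2}{\rm d}u=\pi^{3/2}$.

Take $\beta\sim K/\sqrt N$ and $A_*=1/(K\sqrt N)$ with $K>1$ fixed.
Then~(\ref{eqn:condrenew}) holds for large $N$. The hitting time of a closed set
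is lower semicontinuous, so Fatou's lemma gives
$\liminf m/\sqrt N\ge\Theta(K)-\Theta(1/K)$. Letting $K\to\infty$, we obtain
$\limsup\sqrt N(1-v_N)\le1/\mathcal T(\omega)$.

It remains to bound $\E\tau$. Let $Q(t)$ be the increasing limit, as
$K\to\infty$, of the probability that the diffusion started from $K$ is positive
at time $t$. Then $\int_0^\infty Q=\mathcal T(\omega)$.
By~(\ref{eqn:runs}), after $\delta\sqrt N$ generations the chain started from
$A_0=1$ has $Z>K$ with probability at most $6/(\delta K)$. Again
by~(\ref{eqn:runs}), from a value $Z$ it survives $\delta\sqrt N$ more
generations with probability at most $\min(1,6Z/\delta)$, which is a bounded
continuous function of $Z$ vanishing at~$0$. In between we use monotonicity and
the diffusion approximation started from $K$. Letting $K\to\infty$, we get
\[
\limsup_{N\to\infty}\P\bigl(\tau>(t+2\delta)\sqrt N\bigr)\le Q(t).
\]
The bound~(\ref{eqn:tail}) allows us to integrate over $t$. So
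$\limsup\E\tau/\sqrt N\le2\delta+\mathcal T(\omega)$ for every $\delta>0$, and
Lemma~\ref{lem:renew} completes the proof of Theorem~\ref{thm:crit}.

\section{Rare mutations}
\label{sec:rare}

By passing to subsequences, we may assume that $\ln(1/p)/\ln N$ has a limit. If
the limit is smaller than $1$, Theorem~\ref{thm:main} gives
$v_N\sim q\sim1/\log_2(1/p)$, and~(\ref{eqn:rare}) holds. Otherwise
$p\le N^{-1+o(1)}$, and~(\ref{eqn:rare}) is equivalent to
\begin{equation}
1/v_N\sim\log_2N+1/(2\xi Np).
\label{eqn:rare2}
\end{equation}

Let $D_t$ be the number of descendants of a given individual after $t$
generations. Then $D_{t+1}$ is binomial with parameters $N$ and
$1-(1-D_t/N)^2$. Over a fixed number of generations this chain converges to the
Galton-Watson process with Poisson offspring of mean $2$. Its survival
probabilities $\xi_t$ decrease to $\xi$.

We also need the following fact, whose proof is that of Chang \cite{Chang}. For
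$\delta>0$ and $K=\lceil(1+\delta)\log_2N\rceil$,
\begin{equation}
\liminf_{N\to\infty}\P(D_K=N)\ge\xi .
\label{eqn:sweep}
\end{equation}
Fix a small $\delta'>0$. With probability close to $\xi$, $D$ exceeds any given
constant after a bounded time. While $D\le\delta'N$, Chernoff's bound shows that
it is multiplied by at least $2-2\delta'$ at each step, except with probability
$e^{-cD}$. The sum of these probabilities is small if the given constant is
large. So $D$ reaches $\delta'N$ within $\ln N/\ln(2-2\delta')$ more steps.

The fraction $y$ of non-descendants is replaced at each step by a binomial
fraction of mean $y^2$. With probability tending to $1$, it falls below
$\delta'$ in a bounded time and stays there for the next $K$ steps. Its mean is
then multiplied by at most $\delta'$ at each step, so it vanishes within
$2\ln N/\ln(1/\delta')$ steps. For small $\delta'$ the total time is less than
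$K$, which proves~(\ref{eqn:sweep}).

\medskip\noindent\emph{Lower bound on $v_N$.}
Fix $K_0$ and start with everybody at the same position. Wait for a mutation,
which takes a mean time at most $1+1/(2Np)$, and follow the descendants of one
mutant. Stop after $K_0$ generations if they have disappeared, and after $K$
generations otherwise. Then lower everybody to $\xmin$ and repeat. A cycle gains
at least one unit with probability at least $\xi-o(1)$. Its mean length is at
most $1/(2Np)+(\xi_{K_0}+o(1))K$. The renewal theorem, with $K_0\to\infty$ and
$\delta\to0$, gives one half of~(\ref{eqn:rare2}).

\medskip\noindent\emph{Upper bound on $v_N$.}
If $Np\ln N\to\infty$, the bound $v_N\le q$ is enough. We may therefore assume
that $Np\to0$. Take now $K=\lfloor(1-\delta)\log_2N\rfloor$.

Start again with everybody at the same position and wait for a mutation. This
takes a mean time at least $1/(2Np)$. With probability $1-o(1)$ there is no
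other mutation in that generation or in the next $K_0$. Stop after these $K_0$
generations if $\xmax$ is back to its initial value. Otherwise, which has
probability $\xi_{K_0}+o(1)$, stop $K$ generations after the mutation. Then
raise everybody to $\xmax$ and repeat.

The gain of a cycle is at most $K+1$. It exceeds $1$ only if one of $N2^{K+1}$
paths of length $K+1$ carries two mutations. We have conditioned on the presence
of a mutation in the first generation, an event of probability at least $Np$. So
the gain exceeds $1$ with probability at most
$(K+1)^22^{K+1}p=O(N^{-\delta}\ln^2N)$. The mean gain is thus at most
$\xi_{K_0}+o(1)$, and the mean length is at least
$1/(2Np)+(\xi_{K_0}-o(1))K$. This gives the other half of~(\ref{eqn:rare2}), and
Theorem~\ref{thm:rare} is proved.

\section{Conclusion}

The cutoff formula~(\ref{eqn:BD}) is exact to leading order for the
model~(\ref{eqn:model}), and it is the large-$W$ limit of the uniform
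law~(\ref{eqn:main}). The general law differs from it in two ways. The number of
particles is replaced by $N(1-2p)^2$, and the Brownian eigenvalue $\pi^2/(2W^2)$
is replaced by $\Lambda(W)$. The same function $\Lambda$ appears for rare
mutations and near the critical point, because the two limiting Poisson
processes are mirror images of each other. At $p=1/2$ the correction is of order
$N^{-1/2}$ instead of the $N^{-1}$ of the branching random walk. So the two
models, which share the law~(\ref{eqn:BD}), are no longer equivalent there.

Together, the three theorems give the leading behavior of $\vmin-v_N$ for every
sequence $p\in(0,1/2]$ along which $W$ stays away from $1$. When $W\to1$ they
give only the leading behavior of $v_N$ or of $1-v_N$, and the way in which the
divergence of $\Lambda$ is rounded off remains to be found. Nor have we computed
the term following~(\ref{eqn:main}). For fixed $p$ our error has the order of
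the $\ln\ln N/\ln^3N$ term predicted in \cite{BDMM}, and it would be interesting
to know what this term becomes at finite $W$.

\begin{thebibliography}{99}

\bibitem{Fisher} R. A. Fisher, Ann. Eugenics \textbf{7} (1937) 355.

\bibitem{KPP} A. Kolmogorov, I. Petrovsky and N. Piscounov, Bull. Univ. \'Etat
Moscou A \textbf{1} (1937) 1.

\bibitem{BD97} E. Brunet and B. Derrida, Shift in the velocity of a front due to
a cutoff, Phys. Rev. E \textbf{56} (1997) 2597.

\bibitem{BD99} E. Brunet and B. Derrida, Microscopic models of traveling wave
equations, Comput. Phys. Commun. \textbf{121--122} (1999) 376.

\bibitem{BG} J. B\'erard and J.-B. Gou\'er\'e, Brunet-Derrida behavior of
branching-selection particle systems on the line, Commun. Math. Phys.
\textbf{298} (2010) 323.

\bibitem{Pemantle} R. Pemantle, Search cost for a nearly optimal path in a
binary tree, Ann. Appl. Probab. \textbf{19} (2009) 1273.

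\bibitem{GHS} N. Gantert, Y. Hu and Z. Shi, Asymptotics for the survival
probability in a killed branching random walk, Ann. Inst. H. Poincar\'e Probab.
Statist. \textbf{47} (2011) 111.

\bibitem{MMQ} C. Mueller, L. Mytnik and J. Quastel, Effect of noise on front
propagation in reaction-diffusion equations of KPP type, Invent. Math.
\textbf{184} (2011) 405.

\bibitem{BDMM} E. Brunet, B. Derrida, A. H. Mueller and S. Munier,
Phenomenological theory giving the full statistics of the position of
fluctuating pulled fronts, Phys. Rev. E \textbf{73} (2006) 056126.

\bibitem{Maillard} P. Maillard, Speed and fluctuations of $N$-particle branching
Brownian motion with spatial selection, Probab. Theory Relat. Fields
\textbf{166} (2016) 1061.

\bibitem{Berard} J. B\'erard, An example of Brunet-Derrida behavior for a
branching-selection particle system on $\mathbb Z$, arXiv:0810.5567.

\bibitem{DM} R. Durrett and J. Mayberry, Traveling waves of selective sweeps,
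Ann. Appl. Probab. \textbf{21} (2011) 699.

\bibitem{Cortines} A. Cortines, Front velocity and directed polymers in random
medium, arXiv:1311.4815.

\bibitem{Derrida} B. Derrida, Cross-overs of Bramson's shift at the transition
between pulled and pushed fronts, arXiv:2211.07537.

\bibitem{Bertoin} J. Bertoin, Exponential decay and ergodicity of completely
asymmetric L\'evy processes in a finite interval, Ann. Appl. Probab. \textbf{7}
(1997) 156.

\bibitem{CG} O. Couronn\'e and L. Gerin, A branching-selection process related
to censored Galton-Watson processes, Ann. Inst. H. Poincar\'e Probab. Statist.
\textbf{50} (2014) 84.

\bibitem{DSS} C. R. Doering, K. V. Sargsyan and L. M. Sander, Extinction times
for birth-death processes: exact results, continuum asymptotics, and the failure
of the Fokker-Planck approximation, arXiv:q-bio/0401016.

\bibitem{DL} R. G. Dolgoarshinnykh and S. P. Lalley, Critical scaling for the
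simple SIS stochastic epidemic, arXiv:math/0512252.

\bibitem{BHL} G. Brightwell, T. House and M. Luczak, Extinction times in the
subcritical stochastic SIS logistic epidemic, arXiv:1312.7449.

\bibitem{EK} S. N. Ethier and T. G. Kurtz, \emph{Markov Processes:
Characterization and Convergence} (Wiley, 1986).

\bibitem{Chang} J. T. Chang, Recent common ancestors of all present-day
individuals, Adv. Appl. Probab. \textbf{31} (1999) 1002.

\end{thebibliography}

\end{document}
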